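\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\title[Modified scattering for the short-pulse equation]{A short proof of modified scattering\\ for the short-pulse equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Okamoto's theorem on global existence and modified scattering for small solutions of the short-pulse equation.
It rests on two exact identities for an explicit amplitude.
We also determine the best decay exponent of the remainder, up to the endpoint, which corrects the range originally stated.
\end{abstract}

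\maketitle

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of real-valued solutions of the short-pulse equation
\begin{equation} \label{sp}
\begin{aligned}
& u_{tx} = u + (u^3)_{xx}, \qquad t>0,\ x\in\R,\\
& u(0,x) = u_0(x).
\end{aligned}
\end{equation}
Sch\"afer and Wayne \cite{SW} derived it as a model for very short light pulses in a cubic medium.

Let us recall what is known.
The problem is locally well-posed in $H^s(\R)$ for $s>\frac32$, by Stefanov, Shen and Kevrekidis \cite{SSK}.
Small solutions are global \cite{PSa}, whereas large ones may break \cite{LPS}.
Hayashi, Naumkin and Niizato showed that small solutions scatter for higher powers \cite{HNN13}, but not for the cubic one \cite{HNN14}.
Modified scattering was established by Niizato \cite{Nii} and by Hayashi and Naumkin \cite{HN}, both assuming that $x\partial_xu_0$ has some Sobolev regularity.
Asymptotics based on complete integrability can be found in \cite{BSZ,Xu}.
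Okamoto \cite{Oka} weakened the hypotheses of \cite{Nii,HN} to $u_0\in H^s\cap\dot H^{-1}$ with $s>4$ and $x\partial_xu_0\in L^2$.
His proof follows the wave packet method of Ifrim and Tataru \cite{IT15,IT22}.

Our purpose is to prove Okamoto's theorem more simply.
Let $\partial_x^{-1}$ be the Fourier multiplier with symbol $\frac1{i\xi}$, and let $J:=x-t\partial_x^{-2}$, so that
\[
J\partial_xu=xu_x-t\partial_x^{-1}u .
\]
As in \cite{Oka}, solutions are measured by
\[
\| u (t) \|_{X^s} := \left( \| u (t) \|_{H^s}^2 + \| u (t) \|_{\dot{H}^{-1}}^2 + \| J \partial_x u (t) \|_{L^2}^2 \right)^{\frac{1}{2}} .
\]

\begin{thm} \label{thm}
Let $s>4$ and $0<\kappa<\kappa_s:=\frac{s-2}{2(2s+1)}$.
If $\eps>0$ is small enough and $\|u_0\|_{X^s}\le\eps$, then \eqref{sp} has a unique global solution $u\in C([0,\infty);H^s\cap\dot H^{-1})$.
It obeys $\|u(t)\|_{X^s}\lesssim\eps\lr{t}^{C\eps}$ and
\begin{equation} \label{decay}
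\| u(t) \|_{L^{\infty}} + \| u_x (t) \|_{L^{\infty}} \lesssim \eps \lr{t}^{-\frac{1}{2}}.
\end{equation}
Moreover, there is a unique $W\in L^\infty(\R_-)$ such that, uniformly in $t\ge1$ and $x\in\R$,
\begin{equation} \label{asymp}
\begin{aligned}
u(t,x) = {}& \frac{2}{\sqrt{t}} \mathbf{1}_{\R_-} (x) \Re \left\{ W \Big( \frac{x}{t} \Big) \exp \left( -2i \sqrt{t|x|} + 3i \sqrt{\frac{t}{|x|}} \Big| W \Big( \frac{x}{t} \Big) \Big|^2 \log t \right) \right\} \\
& + O \big( \eps t^{-\frac{1}{2} -\kappa} \big).
\end{aligned}
\end{equation}
The function $W$ is continuous and $|W|\lesssim\eps$.
\end{thm}

The hypotheses and conclusions are those of \cite[Theorem 1.1]{Oka}, with one necessary correction.
The upper bound for $\kappa$ is printed there as
\[
\kappa^*=\min \Big\{ \frac{1}{4} - \frac{5}{8} \alpha^{*}, \frac{s-2}{2(s+1)} \Big\},\qquad
\alpha^{*} = \min \Big\{ \frac{2}{45}, \frac{2}{2s+1}, \frac{2(s-4)}{3(s+1)} \Big\}.
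\]
Since $\kappa_s=\frac14-\frac58\cdot\frac2{2s+1}$, we have $\kappa^*=\kappa_s$ for $s\ge22$.
For $4<s<22$ we have $\kappa^*>\kappa_s$, so Theorem \ref{thm} does not cover the whole printed interval.
No proof can cover it: we show in Appendix \ref{app} that \eqref{asymp} is false for every $\kappa>\kappa_s$.
We do not decide the endpoint $\kappa=\kappa_s$.

Every exponent that the argument of \cite{Oka} yields is included in Theorem \ref{thm}.
Indeed, in \cite[\S5]{Oka} the region $|x|\le t^{1-\alpha}$, $\alpha<\alpha^*$, is estimated with the gain $t^{-\alpha(s-2)/4}$, and $\alpha^*(s-2)/4\le\kappa_s$.
Both there and here a factor $t^{C\eps}$ has to be absorbed, so the smallness of $\eps$ depends on $\kappa$.

The proof is built on the amplitude
\begin{equation} \label{b}
b(t,r):=\tfrac12t^{\frac12}e^{2itr}\,(u-iru_x)(t,-tr^2),\qquad r>0,
\end{equation}
which determines both $u$ and $u_x$ on the ray $x=-tr^2$ with no error.
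The chain rule shows that $\partial_tb$ is the cubic term plus an exact $r$-derivative, and that $\partial_rb$ is a multiple of another one.
In both cases the function being differentiated is controlled in $L^2$ by the $X^s$ norm.
One integration by parts then shows that a short average of $b$ in $r$ stays close to $b$, and another shows that this average solves the asymptotic equation.
The remaining region is treated by a maximum principle.

We therefore need no splitting into positive and negative frequencies or into hyperbolic and elliptic parts, and no estimates for products of spatial and frequency cutoffs \cite[Lemmas 3.1 and 3.3, Corollary 3.4]{Oka}.
The construction and Fourier analysis of approximate solutions, and the separate approximation of $u_x$ \cite[\S4]{Oka}, also disappear.
Apart from textbook inequalities, we quote only local existence and the Kato--Ponce estimates.

Several ideas are borrowed.
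The linear part of \eqref{sp} is the Klein--Gordon equation in null coordinates, and the reduction of that equation to an ODE along rays is due to Delort \cite{Del} and to Lindblad and Soffer \cite{LS}.
The idea of averaging on the spatial scale $t^{1/2}$ is that of Ifrim and Tataru \cite{IT15}, and our average could be rewritten as a pairing of $u$ with a wave packet.
The energy bounds are those of \cite{SSK,HNN13,Oka}, and estimates of the type of Proposition \ref{prop:point} appear in \cite{HNN13,Oka}.
Our proof of that proposition uses Sonin's auxiliary function for second order ODEs \cite[\S7.31]{Sze}.

Section \ref{S:energy} contains the energy estimates and \S\ref{S:point} the pointwise bounds at a fixed time.
The amplitude is studied in \S\ref{S:amp}, and Theorem \ref{thm} is deduced in \S\ref{S:proof}.
Appendix \ref{app} shows that $\kappa_s$ cannot be increased.

As for notation, $\lr{t}:=(1+t^2)^{1/2}$ and $D:=-i\partial_x$.
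Both $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$ with $C$ depending only on $s$ and $\kappa$, and $X\sim Y$ means $X\lesssim Y\lesssim X$.
We always assume $s>4$.
We put
\begin{equation} \label{N}
E=E(t):=\|u(t)\|_{X^s},\qquad N=N(t):=t^{\frac1{2s+1}},\qquad\text{so that}\quad N^{1-\frac s2}=t^{-\kappa_s}.
\end{equation}

\section{Energy estimates} \label{S:energy}

We use two published results.
First, for $u_0\in H^s\cap\dot H^{-1}$ there are $T=T(\|u_0\|_{H^s})>0$ and a unique solution $u\in C([0,T];H^s\cap\dot H^{-1})$ of \eqref{sp}.
It belongs to $C^1([0,T];H^{s-1})$ and satisfies
\begin{equation} \label{sp2}
u_t=\partial_x^{-1}u+(u^3)_x ;
\end{equation}
see \cite[Theorem 1]{SSK} and \cite[Proposition 1, Corollary 1]{PSc}.
In particular, $u$ and $u_x$ are $C^1$ functions of $(t,x)$.
Second, by Kato and Ponce \cite{KP},
\[
\|[\lr{D}^s,f]g\|_{L^2}\lesssim\|f_x\|_{L^\infty}\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_{L^\infty},\qquad
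\|f^2\|_{H^s}\lesssim\|f\|_{L^\infty}\|f\|_{H^s}.
\]

\begin{lem} \label{lem:energy}
Suppose that $\|u_0\|_{X^s}\le\eps\le1$ and that the solution satisfies
\begin{equation} \label{boot}
\|u(t)\|_{L^\infty}+\|u_x(t)\|_{L^\infty}\le\eps^{\frac12}\lr{t}^{-\frac12}
\end{equation}
on $[0,T]$.
Then $E(t)\lesssim\eps\lr{t}^{C_0\eps}$ on $[0,T]$, where $C_0=C_0(s)$.
\end{lem}

\begin{proof}
The function $v=\lr{D}^su$ solves $v_t=\partial_x^{-1}v+3u^2v_x+3[\lr{D}^s,u^2]u_x$, and $\partial_x^{-1}$ is skew-adjoint.
The usual $L^2$ estimate, justified by Friedrichs mollifiers, and the Kato--Ponce estimates give
\[
\frac{d}{dt}\|u\|_{H^s}^2\lesssim\|u\|_{L^\infty}\|u_x\|_{L^\infty}\|u\|_{H^s}^2\le\eps\lr{t}^{-1}\|u\|_{H^s}^2 .
\]
Hence $\|u(t)\|_{H^s}\lesssim\eps\lr{t}^{C\eps}$.
By Duhamel's formula,
\[
\|u(t)\|_{\dot H^{-1}}\le\eps+\int_0^t\|u\|_{L^\infty}^2\|u\|_{L^2}\,dt'\lesssim\eps\lr{t}^{C\eps}.
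\]

For $1<\lambda\le2$, the rescaled function $u_\lambda(t,x):=\lambda^{-1}u(t/\lambda,\lambda x)$ also solves \eqref{sp2}.
Thus $z=(u_\lambda-u)/(\lambda-1)$ solves $z_t=\partial_x^{-1}z+(qz)_x$ with $q=u_\lambda^2+u_\lambda u+u^2$, and
\[
\frac{d}{dt}\|z\|_{L^2}^2=\int_\R q_xz^2\,dx\lesssim\eps\lr{t}^{-1}\|z\|_{L^2}^2 .
\]
Since $\|\partial_\lambda u_\lambda(0)\|_{L^2}=\lambda^{-5/2}\|x\partial_xu_0-u_0\|_{L^2}\le2\eps$, we have $\|z(0)\|_{L^2}\le2\eps$, and so $\|z(t)\|_{L^2}\lesssim\eps\lr{t}^{C\eps}$.
As $\lambda\to1$, the function $z$ converges pointwise to
\[
xu_x-tu_t-u=J\partial_xu-t(u^3)_x-u .
\]
Fatou's lemma and the bound $\|t(u^3)_x\|_{L^2}\le3\eps\|u_x\|_{L^2}$ now give the estimate for $J\partial_xu$.
\end{proof}

\section{Pointwise decay estimates} \label{S:point}

In this section $t$ is fixed, and the equation plays no role.

\begin{prop} \label{prop:point}
For $t\ge1$ and $1\le K\le N$,
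\begin{align}
t^{\frac12}|u|+|x|^{\frac12}|u_x|&\lesssim E &&\text{if } x\le0, \label{left}\\
|u|+K^{-1}|u_x|&\lesssim t^{-\frac12}K^{1-\frac s2}E &&\text{if } x\ge-t/K^2. \label{right}
\end{align}
\end{prop}

\begin{proof}
Choose a real even $\psi\in C_0^\infty(\R\setminus\{0\})$ with $\sum_{M\in2^{\mathbb Z}}\psi(\xi/M)=1$ for $\xi\ne0$.
Fix $M\in2^{\mathbb Z}$.
For integers $0\le j\le 2s$, set
\[
m_j(\xi):=(i\xi)^j\psi(\xi),\qquad U_j:=m_j(D/M)u,\qquad F_j:=xU_j''-tU_j .
\]
Each $U_j$ is real and smooth, tends to zero at infinity, and satisfies $U_j'=MU_{j+1}$.
The function
\[
J\partial_xU_j=m_j(D/M)J\partial_xu-(\xi m_j')(D/M)u
\]
has $L^2$ norm $O(E)$ and frequencies $O(M)$.
Since $F_j=\partial_x(J\partial_xU_j-U_j)$, Bernstein's inequality gives
\begin{equation} \label{F}
\|F_j\|_{L^2}\lesssim ME,\qquad\|F_j\|_{L^\infty}\lesssim M^{\frac32}E .
\end{equation}

Consider $Q_j:=tU_j^2-x(U_j')^2$.
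It is integrable because $xU_j'\in L^2$, and
\[
Q_j'=-2U_j'F_j-(U_j')^2 .
\]
As $\|U_j'\|_{L^2}\lesssim M\lr{M}^{-s}E$, we obtain
\[
\|Q_j\|_{L^\infty}\le\|Q_j'\|_{L^1}\lesssim M^2\lr{M}^{-s}E^2 .
\]
For $x\le0$ this says that $t^{1/2}|U_0|+|x|^{1/2}|U_0'|\lesssim M\lr{M}^{-s/2}E$.
Summing over $M$ proves \eqref{left}.
Evaluating $Q_j$ instead at a maximum point of $|U_j|$, where $U_j'=0$, we find
\begin{equation} \label{disp}
\|U_j\|_{L^\infty}\lesssim t^{-\frac12}M^{1-\frac s2}E .
\end{equation}

We claim that, for $j=0,1$ and $x\ge-t/K^2$,
\begin{equation} \label{claim}
|U_j(x)|\lesssim t^{-\frac12}M\max(M,K)^{-\frac s2}E .
\end{equation}
Multiplying by $M^j$ and summing over $M$ then gives \eqref{right}, because $s>4$.

For $M\ge K$ the claim is \eqref{disp}.
Let $M<K$.
Then $MK^s\le N^{s+1}\le t$, so by \eqref{F} each of the quantities $t^{-1}\|F_k\|_{L^\infty}$ is bounded by a multiple of the right side of \eqref{claim}.
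At a point $x_0$ where $|U_j|$ attains its maximum over $[0,\infty)$, we have $x_0U_jU_j''\le0$, and hence $tU_j^2\le-U_jF_j$.
This proves \eqref{claim} for $x\ge0$.
For $|x|\le t/K^2$, the definition of $F_k$ gives
\[
|U_k(x)|\le(M/K)^2|U_{k+2}(x)|+t^{-1}\|F_k\|_{L^\infty}.
\]
Apply this $n=\lceil s/4\rceil$ times, starting from $k=j$, and use \eqref{disp} for $U_{j+2n}$.
Since $(M/K)^{2n}\le(M/K)^{s/2}$, the claim follows.
\end{proof}

\section{The amplitude along rays} \label{S:amp}

Throughout this section, functions of $(t,x)$ are evaluated at $x=-tr^2$.
The definition \eqref{b} is equivalent to
\begin{equation} \label{ub}
u=2t^{-\frac12}\Re(be^{-2itr}),\qquad u_x=-2t^{-\frac12}r^{-1}\Im(be^{-2itr}).
\end{equation}
Set
\[
g:=J\partial_xu-\tfrac12u,\qquad h:=g+t(u^3)_x .
\]
For $t\ge1$, Proposition \ref{prop:point} with $K=1$ gives $\|u\|_{L^\infty}\lesssim t^{-1/2}E$.
Therefore
\[
\|g\|_{L^2_x}\lesssim E,\qquad\|h\|_{L^2_x}\lesssim E+E^3 .
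\]

\begin{lem} \label{lem:id}
For $t,r>0$,
\begin{align}
\partial_rb&=\frac{i}{2t^{1/2}r}\,e^{2itr}\,\partial_rg, \label{br}\\
\partial_tb&=t^{\frac12}e^{2itr}(u^3)_x+\frac{i}{4t^{3/2}}\,\partial_r\big(e^{2itr}h\big). \label{bt}
\end{align}
\end{lem}

\begin{proof}
On functions of $(t,x)$, the derivative $\partial_r$ acts as $-2tr\partial_x$, and the time derivative at fixed $r$ acts as $\partial_t-r^2\partial_x$.
Also,
\[
-\frac gt=r^2u_x+\partial_x^{-1}u+\frac u{2t},\qquad
-\frac{g_x}t=r^2u_{xx}+u-\frac{u_x}{2t}.
\]
Hence
\[
2t^{-\frac12}e^{-2itr}\partial_rb=2itu-iu_x+2itr^2u_{xx}=-2ig_x ,
\]
which is \eqref{br}.
By \eqref{sp} and \eqref{sp2},
\begin{align*}
2t^{-\frac12}e^{-2itr}\partial_tb
&=\Big(2ir+\frac1{2t}\Big)(u-iru_x)+(u_t-r^2u_x)-ir(u_{tx}-r^2u_{xx})\\
&=(u^3)_x-\frac gt-ir\Big((u^3)_{xx}+\frac{g_x}t\Big)
=2(u^3)_x-\frac{h+irh_x}{t}.
\end{align*}
This is \eqref{bt}, because $\partial_r(e^{2itr}h)=2ite^{2itr}(h+irh_x)$.
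\end{proof}

Fix a nonnegative $\chi\in C_0^\infty((0,1))$ with $\int\chi=1$.
For $t\ge1$ and $r\ge1/N$, define
\[
\gamma(t,r):=\int_0^1b(t,r+\ell y)\chi(y)\,dy,\qquad\ell=\ell(t):=N^{-s-1}=(tN)^{-\frac12}.
\]
This is an average over $I:=[r,r+\ell]\subset[r,2r]$.
For $\rho\in I$, we use \eqref{left} if $\rho\ge1$, and \eqref{right} with $K=1/\rho$ otherwise, to get
\begin{equation} \label{size}
|b(t,\rho)|+|\gamma(t,r)|\lesssim\min(1,r)^{\frac s2-1}E\le\min(1,r)E .
\end{equation}
The Cauchy--Schwarz inequality and the substitution $x=-t\rho^2$ give, for any $f\in L^2$,
\begin{equation} \label{CS}
\int_I|f(-t\rho^2)|\,d\rho\le\Big(\frac{\ell}{2tr}\Big)^{\frac12}\|f\|_{L^2}\le t^{-\frac12}N^{-\frac s2}\|f\|_{L^2}.
\end{equation}

\begin{prop} \label{prop:approx}
For $t\ge1$, $r\ge1/N$ and $\rho\in I$,
\[
|b(t,\rho)-\gamma(t,r)|\lesssim t^{-\kappa_s}E .
\]
\end{prop}

\begin{proof}
It suffices to bound the oscillation of $b(t,\cdot)$ on $I$.
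On this interval $|\partial_\rho(\rho^{-1}e^{2it\rho})|\le3tN$.
Integrating \eqref{br} by parts, we see that the oscillation is at most a constant times
\[
t^{\frac12}N\int_I|g|\,d\rho+t^{-\frac12}\sup_{\rho\in I}\frac{|g|}{\rho}.
\]
The first term is $O(N^{1-s/2}E)$ by \eqref{CS}.
For the second, note that $g_{xx}=xu_{xxx}+\frac32u_{xx}-tu_x$.
The Gagliardo--Nirenberg inequality on $(x-1,x)$ therefore gives
\[
|g(t,x)|\lesssim\|g\|_{L^2}^{\frac34}\|g_{xx}\|_{L^2(x-1,x)}^{\frac14}+\|g\|_{L^2}\lesssim(t+|x|)^{\frac14}E .
\]
Since $(1+\rho^2)^{1/4}/\rho\lesssim N$ on $I$, the second term is $O(t^{-1/4}NE)$.
Finally $t^{-1/4}\le N^{-s/2}$, and we conclude by \eqref{N}.
\end{proof}

\begin{prop} \label{prop:ode}
For $t\ge1$ and $r\ge1/N$,
\[
\partial_t\gamma=\frac{3i}{tr}|\gamma|^2\gamma+O\big(t^{-1-\kappa_s}(E+E^3)\big).
\]
\end{prop}

\begin{proof}
The integrands below are evaluated at $\rho=r+\ell y$, and $\gamma=\gamma(t,r)$.
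We differentiate under the integral sign, insert \eqref{bt}, write $\partial_\rho b=\ell^{-1}\partial_y(b-\gamma)$, and integrate by parts in $y$:
\begin{align*}
\partial_t\gamma={}&\int_0^1t^{\frac12}e^{2it\rho}(u^3)_x\,\chi\,dy\\
&-\frac{i}{4t^{3/2}\ell}\int_0^1e^{2it\rho}h\,\chi'\,dy
-\frac{\ell'}{\ell}\int_0^1(b-\gamma)(y\chi)'\,dy .
\end{align*}
The last term is $O(t^{-1-\kappa_s}E)$, by Proposition \ref{prop:approx} and $|\ell'/\ell|\le1/t$.
By \eqref{CS} and $\ell^{-2}=tN$, the middle term is bounded by a constant times
\[
t^{-2}\ell^{-2}N^{-\frac s2}\|h\|_{L^2_x}\lesssim t^{-1-\kappa_s}(E+E^3).
\]
In the first term, \eqref{ub} gives
\[
t^{\frac12}e^{2it\rho}\cdot3u^2u_x=\frac{3i}{t\rho}\Big(|b|^2b+b^3e^{-4it\rho}-|b|^2\bar b\,e^{4it\rho}-\bar b^3e^{8it\rho}\Big).
\]
We replace $b$ by $\gamma$ and the factor $1/\rho$ by $1/r$.
By \eqref{size}, Proposition \ref{prop:approx} and $|\rho^{-1}-r^{-1}|\le\ell r^{-2}$, the error is $O(t^{-1}(t^{-\kappa_s}+\ell)E^3)$.
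The first summand now yields $\frac{3i}{tr}|\gamma|^2\gamma$.
The other three contribute $O(t^{-1}N^{-s}E^3)$, because
\[
\Big|\int_0^1e^{ikt\ell y}\chi(y)\,dy\Big|\lesssim\frac1{t\ell}=N^{-s}\qquad(k=\pm4,\,8).
\]
As $\ell\le N^{-s}\le t^{-\kappa_s}$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm}} \label{S:proof}

The condition $s>4$ means that $\kappa_s>\frac1{2s+1}$, so we may assume $\kappa\ge\frac1{2s+1}$.
We take $\eps$ so small that $3C_0\eps\le\kappa_s-\kappa$.

\subsection*{Global existence and decay}
Suppose that \eqref{boot} holds on $[0,T]$.
We prove \eqref{decay} on this interval, with a constant independent of $T$.
For $t\le1$ it follows from Lemma \ref{lem:energy} and Sobolev's inequality.
For $1\le t\le T$, the same lemma gives
\[
t^{-\kappa_s}(E+E^3)\lesssim\eps t^{-\kappa}.
\]
Thus \eqref{right} with $K=N$ yields
\begin{equation} \label{ext}
|u|+N^{-1}|u_x|\lesssim\eps t^{-\frac12-\kappa}\qquad\text{for } x\ge-t/N^2 .
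\end{equation}
Since $N\le t^\kappa$, this proves \eqref{decay} in that region.

Every other point has the form $x=-tr^2$ with $r\ge1/N$, that is, with
\[
t\ge t_r:=\min(1,r)^{-(2s+1)} .
\]
For such $t$, Propositions \ref{prop:approx} and \ref{prop:ode} state that
\begin{equation} \label{ode}
b=\gamma+O(\eps t^{-\kappa}),\qquad
\partial_t\gamma=\frac{3i}{tr}|\gamma|^2\gamma+O(\eps t^{-1-\kappa}).
\end{equation}
The cubic term does not change $|\gamma|$, so
\begin{equation} \label{mod}
\big||\gamma(t',r)|-|\gamma(t,r)|\big|\lesssim\eps t^{-\kappa}\qquad(t_r\le t\le t'\le T).
\end{equation}
By \eqref{size}, $|\gamma(t_r,r)|\lesssim t_r^{-\kappa_s}E(t_r)\lesssim\eps t_r^{-\kappa}$.
Consequently
\begin{equation} \label{bound}
|b(t,r)|+|\gamma(t,r)|\lesssim\eps t_r^{-\kappa}\le\eps\min(1,r)\qquad(t_r\le t\le T),
\end{equation}
and \eqref{decay} follows from \eqref{ub}.

For small $\eps$, the bound \eqref{boot} holds strictly at $t=0$, and \eqref{decay} strictly improves it.
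By continuity, both hold as long as the solution exists.
Lemma \ref{lem:energy} then gives the stated $X^s$ bound, and the local theory shows that the solution is global.

\subsection*{Asymptotics}
By \eqref{mod}, $|\gamma(t,r)|=A(r)+O(\eps t^{-\kappa})$ for $t\ge t_r$, with some $A(r)\ge0$.
Together with \eqref{bound}, this gives $r^{-1}\big||\gamma|^2-A^2\big|\lesssim\eps^2t^{-\kappa}$.
Hence \eqref{ode} implies
\[
\partial_t\big(\gamma\,e^{-3ir^{-1}A^2\log t}\big)=O(\eps t^{-1-\kappa}).
\]
The function in parentheses therefore has a limit as $t\to\infty$, which we call $W(-r^2)$.
The limits defining $A$ and $W$ are locally uniform in $r$, so $W$ is continuous.
Moreover $|W(-r^2)|=A(r)\lesssim\eps t_r^{-\kappa}\le\eps$, and
\[
b(t,r)=W(-r^2)\,e^{3ir^{-1}|W(-r^2)|^2\log t}+O(\eps t^{-\kappa})\qquad(t\ge t_r).
\]
By \eqref{ub}, this is \eqref{asymp} for $x\le-t/N^2$.

For $x>-t/N^2$, the solution is $O(\eps t^{-1/2-\kappa})$ by \eqref{ext}.
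So is the main term of \eqref{asymp}.
It vanishes for $x\ge0$, while for $x=-tr^2$ we now have $t<t_r$, and thus $|W(-r^2)|\lesssim\eps t^{-\kappa}$.

\subsection*{Uniqueness of $W$}
Suppose that $W_1$ and $W_2$ both satisfy \eqref{asymp}, even with remainder $o(t^{-1/2})$.
Fix $r>0$ and put
\[
w_j(t):=W_j(-r^2)\exp\big(-2itr+3ir^{-1}|W_j(-r^2)|^2\log t\big).
\]
Then $\Re(w_1-w_2)\to0$.
Since $w_j(t+\frac{\pi}{4r})=-iw_j(t)+o(1)$, also $\Im(w_1-w_2)\to0$.
It follows that $|W_1(-r^2)|=|W_2(-r^2)|$.
The two exponentials then coincide, and so $W_1(-r^2)=W_2(-r^2)$.
\qed

\appendix

\section{Remark on the exponent in \cite{Oka}} \label{app}

The obstruction to a larger exponent is a wave of frequency $K$ that does not begin to disperse before time $K^{2s+1}$.

\begin{prop}
Let $s>4$ and $\kappa>\kappa_s$.
There are no constants $\eps_1,C_1,t_1>0$ with the following property: whenever $\|u_0\|_{X^s}\le\eps\le\eps_1$, the expansion \eqref{asymp} holds for some $W$, all $t\ge t_1$ and all $x\in\R$, with remainder at most $C_1\eps t^{-1/2-\kappa}$.
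\end{prop}

\begin{proof}
Suppose that such constants exist.
For large $K$, with $\chi$ as in \S\ref{S:amp}, put
\[
p(t,x):=a\int_0^1\cos\Big(x\xi_y-\frac t{\xi_y}\Big)\chi(y)\,dy,\qquad
\xi_y:=K+K^{1-s}y,\qquad a:=cK^{\frac{1-3s}2}.
\]
Then $p_t=\partial_x^{-1}p$.
The Fourier transform of $p(0)$ is a constant multiple of $aK^{s-1}\chi(K^{s-1}(|\xi|-K))$.
Plancherel's theorem gives $\|p(0)\|_{X^s}\lesssim aK^{(3s-1)/2}=c$.
We fix $c>0$, independent of $K$, so that $\|p(0)\|_{X^s}\le1$.

On the ray $x=-t/K^2$, the phase equals
\[
-\frac{2t}K-\frac{t(\xi_y-K)^2}{K^2\xi_y}.
\]
The last fraction lies in $[0,1]$ when $0\le t\le K^{2s+1}$.
If in addition $t$ is a multiple of $\pi K$, it follows that $\frac a2\le p(t,-t/K^2)\le a$.
Let $T$ be the largest multiple of $\pi K$ with $9T\le K^{2s+1}$; then $T\ge t_1$ for large $K$.
The function $P(t):=t^{1/2}p(t,-t/K^2)$ satisfies
\begin{equation} \label{gap}
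P(9T)-P(T)\ge\tfrac12T^{\frac12}a\sim K^{1-\frac s2}\sim T^{-\kappa_s}.
\end{equation}

Now keep $K$ fixed, and let $u$ be the solution with $u_0=\eps p(0)$.
By Duhamel's formula and the $H^s$ bound in Theorem \ref{thm},
\[
\|u(t)-\eps p(t)\|_{L^\infty}\lesssim\int_0^t\|u\|_{H^2}^3\,dt'\le C_K\eps^3\qquad(t\le9T).
\]
By the uniqueness proved in \S\ref{S:proof}, $W$ is the function of Theorem \ref{thm}, so $|W|\lesssim\eps$.
At $t=T$ and $t=9T$ we have $e^{-2it/K}=1$, and the assumed expansion gives
\[
\big|\eps P(t)-2\Re W(-K^{-2})\big|\le C_1\eps T^{-\kappa}+C_K'\eps^3 .
\]
We compare the two times, divide by $\eps$, and let $\eps\to0$.
This yields $P(9T)-P(T)\le2C_1T^{-\kappa}$, which contradicts \eqref{gap} for large $K$.
\end{proof}

\end{document}
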